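\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\del{\partial}
\newcommand\fhi{\varphi}
\newcommand\vth{\vartheta}
\newcommand\weakto{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}
\newcommand\sC{\mathsf{C}}
\newcommand\sL{\mathsf{L}}
\newcommand\sR{\mathsf{R}}
\newcommand\sZ{\mathsf{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}_\eta}
\newcommand\cH{\mathcal{H}_\eta}
\newcommand\cN{\mathcal{N}}
\newcommand\bU{\mathbf{U}}
\newcommand\bX{\mathbf{X}}
\newcommand\fn{\mathfrak{n}}
\newcommand\Lw{\Lambda_{\mathrm{wire}}}
\newcommand\Ld{\Lambda_{\mathrm{dark}}}
\newcommand\fres{f^{\mathrm{res}}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

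\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Uniform bounds and optimal rates for critically thin wires]
{Maxwell's equations with critically thin wires: uniform bounds, resonances and optimal error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schweizer and Wiedemann derived an interface law for the time-harmonic Maxwell equations in a cavity that is crossed by exponentially thin wires with spacing $\eta$. Their theorem assumes that the solutions are bounded in $L^2$. We remove this assumption: the bound holds for all sources if and only if the frequency lies outside a resonance set, which we determine. Outside that set, the effective system is well-posed and the whole sequence converges. For sources away from the wires, the error is of order $\eta$ at a positive distance from the interface, of order $\eta^{1/q}$ in $L^q$ for $1<q<2$, and of order $\eta^{1/2}$ in $L^2$ once an explicit corrector is subtracted. All three rates are optimal. The results cover highly and perfectly conducting wires with Lipschitz cross-sections in variable anisotropic media. For perfect conductors in such media, the resonance set can contain intervals.
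\end{abstract}

\maketitle

\section{Introduction}

A time-harmonic electromagnetic wave of frequency $\omega>0$ in a cavity $\Omega\subset\R^3$ is a pair of complex vector fields. We place in the cavity a row of thin parallel wires with spacing $\eta$, denote their union by $\Sigma_\eta$, and set $\Omega_\eta\coloneqq\Omega\setminus\overline{\Sigma_\eta}$. When walls and wires are perfect conductors, the fields $U^\eta=(E^\eta,H^\eta)$ generated by a source $f=(f_e,f_h)$ solve
\begin{subequations}\label{eq:pc}
\begin{align}
\curl E^\eta&=i\omega\mu H^\eta+f_h&&\text{in }\Omega_\eta\,,\\
\curl H^\eta&=-i\omega\eps E^\eta+f_e&&\text{in }\Omega_\eta\,,\\
E^\eta\times\nu&=0&&\text{on }\del\Omega_\eta\,.
\end{align}
\end{subequations}
For highly conducting wires, the same equations are posed in all of $\Omega$, and the permittivity $\eps$ is replaced by
\begin{equation}\label{eq:hc}
\eps_\eta\coloneqq\eps+i\kappa\,\theta_\eta^{-1}\,\one{\Sigma_\eta}\,,\qquad 0<\kappa<\infty\,,\quad\theta_\eta\to0\,.
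\end{equation}
We treat the two models together and let $\kappa=\infty$ stand for \eqref{eq:pc}.

Our starting point is Theorem 1.1 of Schweizer and Wiedemann \cite{SW}. It concerns a box, constant scalar coefficients, and sources supported away from the wires. It states that, \emph{if} the solutions $U^\eta$ are bounded in $L^2$, then their weak limits satisfy an effective interface law. Three questions remain. When does the bound hold? Does the effective system determine the limit? How large is the error? This paper answers them.

\subsection{The effective system}

The wires point in direction $e_1$ and concentrate on $\Gamma=(0,1)^2\times\{0\}$. We write the limit problem with two additional unknowns on $\Gamma$, a voltage $V$ and a current density $I$:
\begin{subequations}\label{eq:limit}
\begin{align}
\curl E&=i\omega\mu H+f_h&&\text{in }\Omega\,,\\
\curl H&=-i\omega\eps E+f_e+I\,e_1\,\delta_\Gamma&&\text{in }\Omega\,,\label{eq:ampere}\\
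\del_1V&=E_1|_\Gamma-(\sR-i\omega\sL)\,I&&\text{on }\Gamma\,,\label{eq:tel1}\\
\del_1I&=i\omega\sC\,V&&\text{on }\Gamma\,,\label{eq:tel2}
\end{align}
\end{subequations}
with $E\times\nu=0$ on $\del\Omega$ and $V=0$ for $x_1\in\{0,1\}$. Here $\delta_\Gamma$ is the surface measure on $\Gamma$.

\smallskip\noindent\emph{Critical scaling.}
As in \cite{SW}, each wire has a fixed cross-section of area $\beta$, scaled by the factor $a\coloneqq\eta\delta_\eta$, where
\begin{equation}\label{eq:scaling}
\delta_\eta=e^{-\alpha\pi/\eta}\,,\qquad\theta_\eta=\eta\delta_\eta^2\,,\qquad\alpha>0\,.
\end{equation}
We allow $\eps$ and $\mu$ to be matrix fields and write $\eps'$, $\mu'$ for their $2\times2$ blocks transversal to $e_1$. The effective capacitance, inductance and resistance are
\begin{equation}\label{eq:CLR}
\sC=\frac2\alpha\sqrt{\det\eps'}\,,\qquad\sL=\frac\alpha2\sqrt{\det\mu'}\,,\qquad\sR=\frac1{\omega\beta\kappa}\,.
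\end{equation}
In particular, $\sR=0$ for perfect conductors. We abbreviate $\sZ\coloneqq\sR-i\omega\sL$.

\smallskip\noindent\emph{Discussion of the interface condition.}
Let $\eps=\eps_0$ and $\mu$ be constant scalars and put $I=-i\omega j$. Then \eqref{eq:ampere} gives the jumps $\llbracket H_1\rrbracket_\Gamma=0$ and $\llbracket H_2\rrbracket_\Gamma=i\omega j$. Eliminating $V$ gives
\[
\Big(\omega^2\mu\eps_0+\del_1^2+\frac{2i\eps_0}{\alpha\beta\kappa}\Big)j=-\frac{2\eps_0}\alpha E_1|_\Gamma
\]
with Neumann conditions at $x_1\in\{0,1\}$. This is the law of \cite{SW}.

We keep the first-order form because $V$ and $I$ are the amplitudes of singular fields around the wires. These fields converge weakly to zero, but their energy does not vanish in the limit. Therefore $U^\eta$ is in general not compact in $L^2$, which is the main obstacle to a uniform bound. We show that, for a fixed source and away from resonances, the two singular fields account for the entire loss of compactness.

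\subsection{Further literature}

For non-critical wires, effective interface conditions were derived in \cite{DH,SW25}; the convergence theorem of \cite{SW25} also assumes an $L^2$-bound. A Fredholm alternative for the resulting polarizing interface, in a cuboid with constant coefficients, is proved in \cite{DSW}. That work concerns the limit system only. The law with a second derivative along the wires was obtained for wires in the bulk by Bouchitt\'e and Felbacq \cite{BF}, see also \cite{BB}. In engineering, averaged conditions for wire grids go back to Kontorovich, see \cite{Tr}, and the coupling of Maxwell's equations to telegraph equations is familiar from the thin wire model of Holland and Simpson \cite{HS}.

Logarithmic test-functions for critically small holes are taken from Cioranescu and Murat \cite{CM}. For scalar equations in the plane with holes along a curve, Borisov, Cardone and Durante \cite{BCD} proved norm-resolvent and corrector estimates of order $\eta^{1/2}$. In our context, that problem corresponds to perfect conductors and fields $E=E_1(x_2,x_3)e_1$, for which $V=0$.

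Our proof of the uniform bound follows the duality scheme that Schatz \cite{Sch} introduced for Galerkin methods. We combine it with the regular decomposition of $H_0(\curl)$, see \cite{HP}. The main new step is the construction of approximate solutions from effective solutions of very low regularity (Proposition~\ref{prop:approx}). The cell functions used there are anisotropic, localized variants of those in \cite{SW}.

\subsection{Geometry and notations}\label{sec:geometry}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain such that, for some $d\in(0,1]$,
\[
G\coloneqq\Omega\cap\{|x_3|<d\}=(0,1)^2\times(-d,d)\,,\qquad G_+\coloneqq G\cap\{x_3>0\}\,.
\]
The coefficients $\eps$ and $\mu$ are bounded, measurable, real symmetric and uniformly positive definite on $\Omega$, and Lipschitz continuous on $G$. The number $d$ may always be decreased.

We write $x=(x_1,x')$ and identify $\R^2$ with the plane orthogonal to $e_1$. For a vector $F$ we set $F'=(0,F_2,F_3)$ and $F^\perp=e_1\times F$, and we use $\nabla'=(0,\del_2,\del_3)$. Then
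\begin{equation}\label{eq:curl}
(\curl F)'=(\del_1F'-\nabla'F_1)^\perp\,,\qquad\curl(\psi e_1)=-(\nabla\psi)^\perp\,.
\end{equation}

The cross-section is a (connected) Lipschitz domain $K$ in the unit disk, and $\beta=|K|$. Throughout, $\eta$ is small and $1/\eta\in\N$, so that no cell is cut by the walls. For $k=1,\dots,1/\eta$, the square $Q_k=((k-1)\eta,k\eta)\times(0,\eta)$ has the center $z_k$ and the lower edge $\gamma_k$. We set
\[
K_k\coloneqq z_k+aK\,,\qquad\Sigma_\eta\coloneqq(0,1)\times\bigcup\nolimits_kK_k\,,\qquad S_\eta\coloneqq(0,1)^2\times(0,\eta)\,.
\]
In the cell $(0,1)\times Q_k$ we use $y=x'-z_k$ and $r=|y|$. The indicator function of $\{a<r<\eta/4\}\subset S_\eta$ is denoted by $\one\circ$. A function on $S_\eta$ or $\Gamma$ is \emph{cellwise constant} if it depends only on $x_1$ and $k$. For a function $s$ on $\Gamma$, the cellwise constant function $\mean s$ is the mean of $s(x_1,\cdot)$ over $\gamma_k$. For a function $\psi$ on $S_\eta$, we write $\psi_K$ for the mean of $\psi(x_1,\cdot)$ over $K_k$.

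The norm of $L^2(A)$ is $\|\cdot\|_A$, and $\|\cdot\|=\|\cdot\|_\Omega$. The dot product is bilinear, and $f\cdot U=f_e\cdot E+f_h\cdot H$. Constants hidden in $\lesssim$ are independent of $\eta$ and of the functions involved. We fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Weak form of the equations}

Let $X_\eta=H_0(\curl,\Omega)$ if $\kappa<\infty$, and let $X_\eta$ be the subspace of fields that vanish in $\Sigma_\eta$ if $\kappa=\infty$. With $\sigma_\eta\coloneqq\omega\kappa/\theta_\eta$ we define the symmetric bilinear forms
\begin{align*}
\cB_0(U,U^*)&\coloneqq\int_\Omega\big\{H\cdot\curl E^*+H^*\cdot\curl E+i\omega(\eps E\cdot E^*-\mu H\cdot H^*)\big\}\,,\\
\cB_\eta(U,U^*)&\coloneqq\cB_0(U,U^*)-\sigma_\eta\int_{\Sigma_\eta}E\cdot E^*\,,
\end{align*}
where the last term is omitted for $\kappa=\infty$. The $\eta$-problem is to find $U^\eta\in X_\eta\times L^2(\Omega,\C^3)$ with
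\begin{equation}\label{eq:weak-eta}
\cB_\eta(U^\eta,U^*)=\int_\Omega f\cdot U^*\qquad\text{for all }U^*\in X_\eta\times L^2(\Omega,\C^3)\,.
\end{equation}
This is the solution concept of \cite{SW}. In perfectly conducting wires it prescribes $H^\eta=-(i\omega\mu)^{-1}f_h$, which is the extension by zero if $f_h$ vanishes there. For fixed $\eta$, problem \eqref{eq:weak-eta} obeys the classical Fredholm alternative: uniqueness implies existence \cite{BPS,Monk}. For $\kappa<\infty$ we note that
\begin{equation}\label{eq:ohm}
\sigma_\eta\,\sR\,|K_k|=\eta\,.
\end{equation}

For the limit problem, let $X$ be the space of pairs $(E,V)\in H_0(\curl,\Omega)\times L^2(\Gamma)$ for which there is $b\in L^2(\Gamma)$ with
\begin{equation}\label{eq:b}
\int_\Gamma(b\,\vth-V\del_1\vth)=\int_{G_+}\big\{E\cdot\curl(\vth e_2)-\vth e_2\cdot\curl E\big\}
\end{equation}
for all $\vth\in C^\infty(\R^3)$ that vanish for $|x_3|\ge d/2$. The right-hand side is the weak form of $\int_\Gamma E_1\vth$. Thus \eqref{eq:b} says that $b=E_1|_\Gamma-\del_1V$, and it encodes the end conditions for $V$. Let $\bX$ be the Hilbert space of all $\bU=(E,H,V,I)$ with $(E,V)\in X$, $H\in L^2(\Omega,\C^3)$ and $I\in L^2(\Gamma)$, normed by the $L^2$-norms of $E$, $\curl E$, $H$, $V$, $b$ and $I$. With $U=(E,H)$ we set
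\[
\cB(\bU,\bU^*)\coloneqq\cB_0(U,U^*)+\int_\Gamma\big\{i\omega\sC VV^*+\sZ II^*-Ib^*-I^*b\big\}\,.
\]
The proofs also require sources $g=(g_e,g_h)\in L^2(\Gamma)^2$ on the interface, so we consider
\begin{equation}\label{eq:weak-limit}
\cB(\bU,\bU^*)=\int_\Omega f\cdot U^*+\int_\Gamma(\sC g_eV^*+\sL g_hI^*)\qquad\text{for all }\bU^*\in\bX\,.
\end{equation}
For $g=0$ this is the weak form of \eqref{eq:limit}. For general $g$, relations \eqref{eq:tel1}--\eqref{eq:tel2} become
\begin{equation}\label{eq:tel-g}
b=\sR I-\sL(i\omega I+g_h)\,,\qquad\del_1I=\sC(i\omega V-g_e)\,.
\end{equation}

\subsection{Main result}

For $x_2\in[0,1]$, let $0<\omega_1(x_2)<\omega_2(x_2)<\dots$ be the frequencies of a single wire, that is, the values of $\omega$ for which
\begin{equation}\label{eq:SL}
-\del_1(\sL^{-1}\del_1v)=\omega^2\sC v\quad\text{on }(0,1)\times\{(x_2,0)\}\,,\qquad v(0)=v(1)=0\,,
\end{equation}
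has a non-trivial solution. They depend continuously on $x_2$, so $\Lw\coloneqq\bigcup_n\omega_n([0,1])$ is a locally finite union of compact intervals, possibly points. We call $\omega>0$ an \emph{effective eigenfrequency} if \eqref{eq:limit} has a non-trivial solution for $f=0$. The \emph{resonance set} $\Lambda_\kappa$ consists of the effective eigenfrequencies and, if $\kappa=\infty$, also of $\Lw$.

The singular fields around the wires are denoted by $\cE V$ and $\cH I$. For scalar coefficients they are
\[
\cE V=\eta\mean V\frac{y}{\pi\alpha r^2}\one\circ\,,\qquad\cH I=\eta\mean I\frac{y^\perp}{2\pi r^2}\one\circ\,;
\]
the general formula is given in Definition~\ref{def:shape}.

\begin{theorem}[Uniform bounds and error estimates]\label{thm:main}
In the setting of Section~\ref{sec:geometry} with the scaling \eqref{eq:scaling}, let $\kappa\in(0,\infty]$ and $\omega\in(0,\infty)\setminus\Lambda_\kappa$. There is $\eta_0>0$ such that the following holds for all $\eta\le\eta_0$ and all $f\in L^2(\Omega,\C^6)$.

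\smallskip
(i) The $\eta$-problem has a unique solution $U^\eta$, the limit problem \eqref{eq:limit} has a unique solution $\bU\in\bX$, and
\begin{equation}\label{eq:bound}
\|U^\eta\|\lesssim\|f\|\,,\qquad\|\bU\|_\bX\lesssim\|f\|\,.
\end{equation}

(ii) As $\eta\to0$, we have $U^\eta\weakto U$ and $U^\eta-U-(\cE V,\cH I)\to0$ in $L^2(\Omega)$, and
\begin{equation}\label{eq:energy}
\int_\Omega(\eps E^\eta\cdot\bar E^\eta+\mu H^\eta\cdot\bar H^\eta)\to\int_\Omega(\eps E\cdot\bar E+\mu H\cdot\bar H)+\int_\Gamma(\sC|V|^2+\sL|I|^2)\,.
\end{equation}
If $f\in L^p(G)$ for some $p>2$, then
\begin{equation}\label{eq:rate-L2}
\|U^\eta-U-(\cE V,\cH I)\|\lesssim\eta^{1/2}\big(\|f\|+\|f\|_{L^p(G)}\big)\,.
\end{equation}

(iii) If $f=0$ in $G$, then
\begin{align}
\|U^\eta-U\|_{\Omega\cap\{|x_3|>t\}}&\lesssim\eta\,t^{-1/2}\|f\|&&\text{uniformly for }2\eta\le t\le d\,,\label{eq:rate-far}\\
\|U^\eta-U\|_{L^q(\Omega)}&\lesssim\eta^{1/q}\|f\|&&\text{for each }1<q<2\,.\label{eq:rate-Lq}
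\end{align}

The pairs $(\omega,\kappa)$ with $\omega\notin\Lambda_\kappa$ form an open subset of $(0,\infty)\times(0,\infty]$. The number $\eta_0$ and all constants are uniform on its compact subsets.
\end{theorem}

The second theorem shows that neither the condition on $\omega$ nor the powers of $\eta$ can be improved. Let $\Ld$ be the discrete set of those eigenfrequencies of the cavity without wires that have an eigenfunction with $E_1|_\Gamma=0$.

\begin{theorem}[Resonances and optimality]\label{thm:sharp}
(i) For $\kappa<\infty$ we have $\Lambda_\kappa=\Ld$. The set $\Lambda_\infty$ has no accumulation point in $(0,\infty)\setminus\Lw$.

\smallskip
(ii) Let $\omega\in\Lambda_\kappa$, and let $c_\eta\in(0,\infty]$ be the best constant such that $\|U^\eta\|\le c_\eta\|f\|$ for all solutions of \eqref{eq:weak-eta}. Then $c_\eta\to\infty$. If $\omega$ is an effective eigenfrequency, there is a fixed $f\in C_c^\infty(\Omega\setminus\Gamma,\C^6)$ for which every solution satisfies $\|U^\eta\|\ge\eta^{-1/2}$ for small $\eta$.

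\smallskip
(iii) Let $\omega\notin\Lambda_\kappa$. For every $f$ with $I\ne0$ there is $c>0$ such that
\begin{equation}\label{eq:lower}
\|U^\eta-U\|_{L^q(\Omega\cap\{|x_3|<\eta/4\})}\ge c\,\eta^{1/q}\qquad\text{for }1\le q\le2\,.
\end{equation}
The correctors vanish on this set, so \eqref{eq:rate-L2} and \eqref{eq:rate-Lq} give the exact order. In the setting of Corollary~\ref{cor:box} with $d=1/4$, there is a source that vanishes in $G$ and for which $\eta^{-1}\|U^\eta-U\|_{\Omega\cap\{|x_3|>t\}}$ has a positive limit for every $t\in(0,1)$.
\end{theorem}

\begin{corollary}[The setting of \cite{SW}]\label{cor:box}
Let $\Omega=(0,1)^2\times(-1,1)$, let $\eps=\eps_0$ and $\mu$ be constant scalars, and put $k_0=\omega\sqrt{\eps_0\mu}$. With integers $n,m,l\ge0$, the set $\Ld$ is given by
\[
k_0^2=\pi^2(n^2+m^2+l^2/4),\ \ n\ge1,\ (m,l)\ne(0,0),\quad\text{or}\quad k_0^2=\pi^2(m^2+l^2),\ \ m,l\ge1\,.
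\]
The set $\Lambda_\infty$ consists of $\Ld$ and the frequencies with
\[
k_0=n\pi,\ \ n\ge1,\quad\text{or}\quad k_0^2=\pi^2(n^2+m^2)+\tau^2,\ \ m\ge1,\ \tau>0,\ \tan\tau=-\alpha\tau\,.
\]
Outside the discrete set $\Lambda_\kappa$, the boundedness hypothesis of \cite[Theorem 1.1]{SW} holds for every source. For each $\omega\in\Lambda_\kappa$ there is a smooth source, supported away from $\Gamma$, for which no bounded sequence of solutions exists.
\end{corollary}

\begin{proof}[Easy parts of the proof]
Put $\bU^\dagger\coloneqq(\bar E,-\bar H,\bar V,-\bar I)$. Then $\operatorname{Re}\cB(\bU,\bU^\dagger)=-\sR\|I\|_\Gamma^2$. For $\kappa<\infty$, a homogeneous solution of \eqref{eq:limit} therefore has $I=0$, hence $V=0$ and $E_1|_\Gamma=0$. Conversely, a mode of the cavity without wires that has $E_1|_\Gamma=0$ solves \eqref{eq:limit} with $V=I=0$. This shows $\Lambda_\kappa=\Ld$.

For \eqref{eq:lower}, choose $\vth\in C_c^\infty(\Gamma)$ with $\int_\Gamma I\vth=1$. The field $E^*=\vth\,\chi(8|x_3|/\eta)\,e_1$ is supported in $\{|x_3|\le\eta/4\}$ and vanishes on the wires. Using it in both problems and subtracting, we find
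\[
\int_\Omega\big\{(H^\eta-H)\cdot\curl E^*+i\omega\eps(E^\eta-E)\cdot E^*\big\}=-1\,.
\]
The norms of $E^*$ and $\curl E^*$ in the dual of $L^q$ are $O(\eta^{-1/q})$, so H\"older's inequality gives \eqref{eq:lower}.

The other assertions are proved in Sections~\ref{sec:limit}--\ref{sec:errors} and Appendix~\ref{app:box}.
\end{proof}

\begin{remark}[Curved wires]
Let $\kappa=\infty$, and let $\Phi$ be an orientation preserving bi-Lipschitz map on $\Omega$ that is of class $C^{1,1}$ on $G$. Consider the curved wires $\Phi(\Sigma_\eta)$ in a homogeneous medium $\eps_0,\mu_0$. The pull-back leads to our setting with $\eps/\eps_0=\mu/\mu_0=\det(D\Phi)(D\Phi^TD\Phi)^{-1}$. From $\det\eps'=(\eps^{-1})_{11}\det\eps$ we get $\sqrt{\det\eps'}=\eps_0|\del_1\Phi|$, and likewise for $\mu$. Hence $\omega_n(x_2)=n\pi/(\sqrt{\eps_0\mu_0}\,\ell(x_2))$, where $\ell(x_2)$ is the length of the curve $\Phi(\cdot,x_2,0)$. If these lengths are not all equal, $\Lw$ contains a half-line, and the uniform bound fails at every sufficiently high frequency.
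\end{remark}

\begin{remark}[Scope]
The conditional statement of \cite{SW} extends to our setting at all frequencies, see Proposition~\ref{prop:weak}. We leave two points open. For $q=1$, the proofs give the lower bound $\eta$ but only the upper bound $\eta\log(1/\eta)$. At points of $\Lw$ that are not effective eigenfrequencies, our proof of $c_\eta\to\infty$ uses sources close to the wires, and we do not decide whether distant sources suffice. There are no such points in the setting of Corollary~\ref{cor:box}.
\end{remark}

\section{Cell functions for wires}\label{sec:cell}

\subsection{Singular cell-functions}

A hat denotes evaluation on the axis of the cell, for instance $\hat\eps=\eps(x_1,z_k)$. The functions $\hat\eps,\hat\mu,\hat\sC,\hat\sL$ differ from $\eps,\mu,\sC,\sL$ by $O(\eta)$ on $S_\eta$ and on $\Gamma$.

\begin{definition}[Shape-functions and correctors]\label{def:shape}
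Let $\rho_e^2=\sqrt{\det\hat\eps'}\ y\cdot(\hat\eps')^{-1}y$ and $\rho_h^2=\sqrt{\det\hat\mu'}\ y\cdot(\hat\mu')^{-1}y$. For $V,I\in L^2(\Gamma)$ we set
\[
\Psi_e\coloneqq\frac{\nabla'\log\rho_e}{\pi\alpha}\,,\quad\Psi_h\coloneqq\frac{y^\perp}{2\pi\rho_h^2}\,,\qquad\cE V\coloneqq\eta\mean V\Psi_e\one\circ\,,\quad\cH I\coloneqq\eta\mean I\Psi_h\one\circ\,.
\]
\end{definition}

\begin{lemma}[Potentials and energies]\label{lem:shape}
There are scalar functions $P_e,P_h$ and vector fields $A_e,A_h$, each satisfying $|F|+|\del_1F|+r|\nabla'F|\lesssim1$, such that, for $y\ne0$,
\begin{align}
\Psi_e&=\frac y{\pi\alpha r^2}+\nabla'P_e\,,&\hat\eps\Psi_e&=\hat\sC\frac y{2\pi r^2}+\nabla'\times A_e\,,\label{eq:pot-e}\\
\Psi_h&=\frac{y^\perp}{2\pi r^2}+\nabla'P_h\,,&\hat\mu\Psi_h&=\hat\sL\frac{y^\perp}{\pi\alpha r^2}+\nabla'\times A_h\,.\label{eq:pot-h}
\end{align}
The operators $\cE,\cH\colon L^2(\Gamma)\to L^2(\Omega)$ are uniformly bounded. For fixed $V$ and $I$ we have $\cE V\weakto0$, $\cH I\weakto0$ and
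\begin{equation}\label{eq:cell-energy}
\int_\Omega\eps\cE V\cdot\cE\bar V\to\int_\Gamma\sC|V|^2\,,\qquad\int_\Omega\mu\cH I\cdot\cH\bar I\to\int_\Gamma\sL|I|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The definitions and the identity $\hat\mu'y^\perp=(\det\hat\mu')((\hat\mu')^{-1}y)^\perp$ give
\[
(\hat\eps\Psi_e)'=\hat\sC\frac y{2\pi\rho_e^2}\,,\qquad(\hat\mu\Psi_h)'=\frac{\hat\sL}{\pi\alpha}(\nabla'\log\rho_h)^\perp\,.
\]
Let $\theta$ be the polar angle of $y$ and $j\in\{e,h\}$. The ellipse $\{\rho_j<1\}$ has area $\pi$, so $r^2/\rho_j^2$ has angular mean $1$. Hence $\Theta_j\coloneqq\frac1{2\pi}\int_0^\theta(r^2/\rho_j^2-1)$ is periodic in $\theta$, and $\nabla'\Theta_j=(\rho_j^{-2}-r^{-2})y^\perp/(2\pi)$. We take
\begin{align*}
P_e&=\frac{\log(\rho_e/r)}{\pi\alpha}\,,&A_e&=\hat\sC\,\Theta_e\,e_1+(\hat\eps\Psi_e)_1\,y^\perp\,,\\
P_h&=\Theta_h\,,&A_h&=-\frac{\hat\sL}{\pi\alpha}\log(\rho_h/r)\,e_1+(\hat\mu\Psi_h)_1\,y^\perp\,.
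\end{align*}
These functions are homogeneous of degree $0$ in $y$ and Lipschitz in $x_1$, which gives the bounds. If $\psi$ is homogeneous of degree $-1$, then $\nabla'\times(\psi y^\perp)=\nabla'\cdot(\psi y)\,e_1=\psi e_1$. Together with \eqref{eq:curl}, this proves \eqref{eq:pot-e} and \eqref{eq:pot-h}.

Finally, $\hat\eps\Psi_e\cdot\Psi_e=\hat\sC/(2\pi^2\alpha\rho_e^2)$ and $\hat\mu\Psi_h\cdot\Psi_h=\hat\sL/(2\pi^2\alpha\rho_h^2)$, while
\[
\int_{Q_k}\rho_j^{-2}\one\circ=2\pi\log\frac\eta{4a}=\frac{2\pi^2\alpha}\eta\,(1+O(\eta))\,.
\]
This gives the uniform bound and \eqref{eq:cell-energy}. The weak convergence holds because the supports shrink to $\Gamma$.
\end{proof}

We use two cut-off functions, both supported in $\{r\le\eta/4\}$. The first is
\[
w\coloneqq1\ \text{ for }r\le a\,,\qquad w\coloneqq\frac{\log(\eta/(4r))}{\log(\eta/(4a))}\ \text{ for }a<r<\eta/4\,.
\]
The second is $\zeta\coloneqq(1-\chi(r/a))\chi(8r/\eta)$. It vanishes for $r\le a$ and equals $1$ on
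\[
T_\eta\coloneqq\{2a<r<\eta/8\}\,.
\]
We put $w_e\coloneqq w-\eta\zeta P_e$ and measure errors with the weight
\[
\varpi\coloneqq\frac\eta r\,\big(\eta+\one{S_\eta\setminus T_\eta}\big)\,\one\circ\,.
\]
By \eqref{eq:scaling} and Lemma~\ref{lem:shape}, we have $|w|+|w_e|\lesssim\eta\log(\eta/r)$ and, for $F\in\{P_e,P_h,A_e,A_h\}$,
\begin{equation}\label{eq:cutoff}
\Big|\nabla w+\frac{\eta\,y}{\pi\alpha r^2}\one\circ\Big|+|\nabla(\eta\zeta F)-\eta\one\circ\nabla'F|+|\nabla w_e+\eta\Psi_e\one\circ|\lesssim\varpi\,.
\end{equation}
For cellwise constant $s$, integration in $r$ yields
\begin{equation}\label{eq:weights}
\Big\|s\,\frac\eta r\one\circ\Big\|\lesssim\|s\|_\Gamma\,,\qquad\|s\varpi\|\lesssim\eta^{1/2}\|s\|_\Gamma\,,\qquad\|s\varpi\|_{T_\eta}\lesssim\eta\|s\|_\Gamma\,.
\end{equation}

\subsection{Cell-functions that carry the current}

The next field moves a current from the edge $\gamma_k$ into the wire.

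\begin{lemma}[Transport of the current]\label{lem:Y}
There is a linear map $Y\colon L^2(\gamma_k)\to L^2(Q_k,\C^2)$ with
\begin{equation}\label{eq:Y}
\int_{Q_k}Y[I]\cdot\nabla'\psi=\int_{\gamma_k}I\psi-\eta\mean I\psi_K\qquad\text{for all }\psi\in H^1(Q_k)\,,
\end{equation}
such that $Y[I]=\eta\mean Iy/(2\pi r^2)$ for $a<r<\eta/4$ and $\|(1-\one\circ)Y[I]\|_{Q_k}\lesssim\eta^{1/2}\|I\|_{\gamma_k}$.
\end{lemma}

\begin{proof}
Let $\psi_{\rm in}$ and $\psi_{\rm out}$ be the means of $\psi$ over the circles $r=a$ and $r=\eta/4$. The annulus contributes $\eta\mean I(\psi_{\rm out}-\psi_{\rm in})$ to the left-hand side of \eqref{eq:Y}. By the rescaled trace and Poincar\'e inequalities, the two missing terms satisfy
\begin{align*}
|\eta\mean I(\psi_{\rm in}-\psi_K)|&\lesssim\eta^{1/2}\|I\|_{\gamma_k}\|\nabla'\psi\|_{\{r<a\}}\,,\\
\Big|\int_{\gamma_k}I(\psi-\psi_{\rm out})\Big|&\lesssim\eta^{1/2}\|I\|_{\gamma_k}\|\nabla'\psi\|_{Q_k\cap\{r>\eta/4\}}\,.
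\end{align*}
On these two sets, we let $Y[I]$ be the gradient field that represents the respective functional.
\end{proof}

For $I\in L^2(\Gamma)$ we apply $Y$ for each $x_1$ and $k$ and extend by zero outside $S_\eta$. The field $Y_0\coloneqq Y[1/\eta]$ satisfies
\begin{equation}\label{eq:Y0}
\int_{Q_k}Y_0\cdot\nabla'\psi=\mean\psi-\psi_K\,,\qquad\|Y_0\|_{Q_k}\lesssim\eta^{-1/2}\,,\qquad\Big\|\int_{Q_k}Y_0\cdot F\Big\|_\Gamma\lesssim\|F\|_{S_\eta}\,.
\end{equation}

\subsection{A norm on the layer}

Fix $p\in(2,3]$. For a field $F$ on $S_\eta$ we define a cellwise constant function $\fn(F)$ and a norm $N(F)$ by
\[
\fn(F)\coloneqq\eta^{1-2/p}\|F(x_1,\cdot)\|_{L^p(Q_k)}\,,\qquad N(F)\coloneqq\eta^{-1/2}\|\fn(F)\|_\Gamma\,.
\]
This norm scales like that of $L^2(S_\eta)$: for cellwise constant $s$ we have $N(s)=\eta^{1/2}\|s\|_\Gamma$. H\"older's and Morrey's inequalities on $Q_k$, together with $\delta_\eta^{1-2/p}\lesssim\eta$ and Lemma~\ref{lem:Y}, give
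\begin{gather}
\|F\|_{S_\eta}+\|F\log(\eta/r)\|_{S_\eta}+\eta^{-1}\|F\|_{\{r<2a\}}\lesssim N(F)\,,\label{eq:N1}\\
\int_{Q_k}|Y_0|\,|F|\lesssim\fn(F)\,,\qquad|\psi-\mean\psi|\lesssim\fn(\nabla\psi)\,.\label{eq:N2}
\end{gather}
In the other direction, for $\varsigma\in\{2/3,1\}$,
\begin{equation}\label{eq:N3}
N(F)\le\|F\|_{L^p(S_\eta)}\,,\qquad N(F)\lesssim\|F\|_{S_\eta}+\eta^\varsigma\|F\|_{H^\varsigma(G_+)}\lesssim\eta^{1/2}\|F\|_{H^\varsigma(G_+)}\,.
\end{equation}
The first estimate is H\"older's inequality in $(x_1,k)$. The second is the rescaled embedding $H^\varsigma(Q_k)\subset L^p(Q_k)$. The third is the trace theorem on the planes $x_3=\mathrm{const}$.

\section{The limit problem}\label{sec:limit}

We use the regular decomposition on bounded Lipschitz domains \cite{HP}: every $E\in H_0(\curl,\Omega)$ can be written, with $u$ and $\fhi$ linear in $E$, as
\begin{equation}\label{eq:regdec}
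E=u+\nabla\fhi\,,\quad u\in H_0^1(\Omega,\C^3)\,,\quad\fhi\in H_0^1(\Omega)\,,\quad\|u\|_{H^1}+\|\fhi\|_{H^1}\lesssim\|E\|+\|\curl E\|\,.
\end{equation}
Let $W\coloneqq\{v\in L^2(\Gamma)\mid\del_1v\in L^2(\Gamma)\}$ with the graph norm, and let $W_0$ be the subspace with $v=0$ for $x_1\in\{0,1\}$.

\begin{lemma}[Structure of $X$]\label{lem:X}
Let $E=u+\nabla\fhi$ with $u$ and $\fhi$ of class $H^1_0$. Then $(E,V)\in X$ if and only if $v\coloneqq V-\fhi|_\Gamma\in W_0$, and in this case $b=u_1|_\Gamma-\del_1v$. Smooth compactly supported pairs are dense in $X$.
\end{lemma}

\begin{proof}
By Green's formula, the right-hand side of \eqref{eq:b} equals $\int_\Gamma(u_1\vth-\fhi\,\del_1\vth)$. So \eqref{eq:b} reads $\int_\Gamma v\,\del_1\vth=\int_\Gamma(b-u_1)\vth$, with no boundary condition on $\vth$. This is the first claim. For the density, use \eqref{eq:regdec} and approximate $u$, $\fhi$ and $v$ separately.
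\end{proof}

In the next two proofs we assume
\begin{equation}\label{eq:offband}
\kappa<\infty\qquad\text{or}\qquad\omega\notin\Lw\,.
\end{equation}
For each $x_2\in[0,1]$, the operator
\[
\mathcal T(x_2)\colon H_0^1(0,1)\to H^{-1}(0,1)\,,\qquad v\mapsto-\del_1(\sZ^{-1}\del_1v)-i\omega\sC v\,,
\]
is then invertible. For $\sR>0$ its real part is coercive, and for $\sR=0$ it is a multiple of the operator in \eqref{eq:SL}. Since $\mathcal T$ is Lipschitz in $x_2$, the inverse is bounded and Lipschitz in $x_2$. For a solution of \eqref{eq:limit}, relations \eqref{eq:tel-g} and Lemma~\ref{lem:X} give
\begin{equation}\label{eq:ode}
\mathcal Tv=-\del_1(\sZ^{-1}u_1|_\Gamma)+i\omega\sC\fhi|_\Gamma\,.
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Assume \eqref{eq:offband}. If $\bU_j\weakto0$ in $\bX$ and $\cB(\bU_j,\cdot)\to0$ in $\bX'$, then $\bU_j\to0$ in $\bX$.
\end{lemma}

\begin{proof}
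We drop the index and decompose as in \eqref{eq:regdec} and Lemma~\ref{lem:X}. By compact embedding, $u\to0$ in $L^2(\Omega)$, and the traces of $u$ and $\fhi$ tend to $0$ in $L^2(\Gamma)$. Varying $H^*$ and $I^*$ shows $\curl E-i\omega\mu H\to0$ and $b-\sZ I\to0$ in $L^2$. The test-functions $(0,0,v^*,0)$ with $v^*\in W_0$ then give \eqref{eq:ode} up to an error that tends to zero in $W_0'$. Hence $v\to0$ in $W$, and $V,b,I\to0$ in $L^2(\Gamma)$.

The test-function $(\nabla\bar\fhi,0,\bar\fhi|_\Gamma,0)$ gives $\int_\Omega\eps E\cdot\nabla\bar\fhi\to0$. Since $u\to0$, we get $E\to0$. Finally, $(\bar E,0,\bar V,0)$ gives $\int_\Omega H\cdot\curl\bar E\to0$, so $H\to0$ and $\curl E\to0$.
\end{proof}

\begin{proposition}[Well-posedness]\label{prop:wp}
For $\omega\notin\Lambda_\kappa$, problem \eqref{eq:weak-limit} has a unique solution, and $\|\bU\|_\bX\lesssim\|f\|+\|g\|_\Gamma$. The set of such pairs $(\omega,\kappa)$ is open, and the constant is locally uniform. The set $\Lambda_\infty$ does not accumulate in $(0,\infty)\setminus\Lw$.
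\end{proposition}

\begin{proof}
The operator $\bX\to\bX'$ induced by $\cB$ is injective. If it were not bounded below, there would be unit vectors whose images tend to zero. By injectivity they would converge weakly to zero, in contradiction to Lemma~\ref{lem:compact}. So the range is closed. It is dense because $\cB$ is symmetric. The operator depends continuously on $(\omega,\sR)$ and $\Lw$ is closed, which gives openness and uniformity.

Now let $\sR=0$. If $\bU_2$ is an eigenfunction, then so is $\bU_2^\dagger$, with the same frequency. Let $\bU_1$ be an eigenfunction for another frequency. Evaluating $\cB(\bU_1,\bU_2^\dagger)$ at both frequencies and subtracting, we see that $\bU_1$ and $\bU_2$ are orthogonal in $L^2$ with the weights $\eps,\mu,\sC,\sL$. Hence eigenfunctions for distinct frequencies, normalized in $\bX$, converge weakly to zero. By Lemma~\ref{lem:compact}, their frequencies cannot converge to a point of $(0,\infty)\setminus\Lw$.
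\end{proof}

This completes the proof of Theorem~\ref{thm:sharp}\,(i). The following estimates are proved in Appendix~\ref{app:reg}. From now on, the exponent in the norm $N$ lies in $(2,p_0]$.

\begin{lemma}[Regularity near the interface]\label{lem:reg}
There is $p_0\in(2,3]$ with the following property. Let $2<p\le p_0$, let $\bU$ solve \eqref{eq:weak-limit}, and put $M=\|\bU\|_\bX+\|f\|+\|g\|_\Gamma$.

(a) We have $N(E)+N(\curl E)\lesssim M+\|f\|_{L^p(G)}$.

(b) Assume \eqref{eq:offband}, $g=0$, and $f=0$ in $\{|x_3|<t\}$, where $2\eta\le t\le d$. Then $N(U)+N(\curl E)\lesssim(\eta/t)^{1/2}M$.
\end{lemma}

\section{Approximate solutions}\label{sec:approx}

In this section, $\omega>0$ and $\kappa\in(0,\infty]$ are arbitrary. Let $\bU$ solve \eqref{eq:weak-limit} with $f\in L^2(\Omega,\C^6)$ and $g\in W^2$. We set
\[
M\coloneqq\|\bU\|_\bX+\|g\|_W\,,\qquad\cN\coloneqq N(E)+N(\curl E)\,,\qquad M_\eta\coloneqq\eta M+\eta^{1/2}\cN\,,
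\]
and assume $\cN<\infty$. We write $F\simeq0$ if $F$ vanishes outside $S_\eta$ and
\begin{equation}\label{eq:negl}
\|F\|\lesssim\eta^{1/2}(M+\cN)\,,\qquad\|F\|_{T_\eta}\lesssim M_\eta\,,
\end{equation}
and $F\simeq\tilde F$ if $F-\tilde F\simeq0$. The better bound on $T_\eta$ is needed only for Theorem~\ref{thm:main}\,(iii). A field on $S_\eta$ with $\|F\|\lesssim M_\eta$ satisfies $F\simeq0$. By \eqref{eq:weights}, for cellwise constant $s_1,s_2\ge0$,
\begin{equation}\label{eq:rule}
|F|\lesssim s_1\varpi+s_2\frac\eta r\one\circ\,,\quad\|s_1\|_\Gamma\lesssim M\,,\quad\|s_2\|_\Gamma\lesssim M_\eta\quad\Longrightarrow\quad F\simeq0\,.
\end{equation}

\begin{proposition}[Approximate solutions]\label{prop:approx}
There is $\tilde U\in X_\eta\times L^2(\Omega,\C^3)$ with $\tilde U\simeq U+(\cE V,\cH I)$ that solves \eqref{eq:weak-eta} with the source
\[
f+(\eps\cE g_e,\ \mu\cH g_h)+\fres\,,\qquad\text{where }\fres\simeq0\,.
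\]
\end{proposition}

\begin{proof}
Write $E=u+\nabla\fhi$ and $V=\fhi|_\Gamma+v$ as in \eqref{eq:regdec} and Lemma~\ref{lem:X}. By \eqref{eq:N3},
\[
N(u)\lesssim\eta^{1/2}M\,,\qquad N(\nabla\fhi)\le N(E)+N(u)\lesssim\eta^{-1/2}M_\eta\,.
\]
Put $m_e\coloneqq i\omega V-g_e$ and $m_h\coloneqq i\omega I+g_h$. Then \eqref{eq:tel-g} reads $b=\sR I-\sL m_h$ and $\del_1I=\sC m_e$. In particular, $\|I\|_W+\|m_h\|_W\lesssim M$.

\smallskip\emph{Step 1: Flattening $u$ near the wires.}
Let $c\coloneqq(u_1)_K$. On each disk $\{r<2a\}$, let $\Pi$ be the $L^2$-orthogonal projection onto gradients, and define $\xi(x_1,\cdot)$ by $\nabla'\xi=\Pi u'$ and $\xi_K=0$. This operation commutes with $\del_1$. Hence $\xi$ is of class $H^1$ on each tube and vanishes at its ends.

Consider $F\coloneqq u-ce_1-\nabla\xi$. The transversal part $F'=(1-\Pi)u'$ is orthogonal to gradients and has the planar curl $(\curl E)_1$. It therefore has a stream function in $H_0^1$ of the disk with Laplacian $(\curl E)_1$. The component $F_1$ has mean zero over $K_k$, and $\nabla'F_1=\Pi(\nabla'u_1-\del_1u')$. Poincar\'e's inequalities and \eqref{eq:curl} give
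\[
\|F\|_{\{r<2a\}}\lesssim a\|\curl E\|_{\{r<2a\}}\,,\qquad\|\xi\|_{\{r<2a\}}\lesssim a\|u\|_{\{r<2a\}}\,.
\]
With $\chi_a=\chi(r/a)$ we define $D\coloneqq\chi_a(u-ce_1)+\xi\nabla\chi_a\in H_0^1(\Omega,\C^3)$. Its curl is $\chi_a\curl E+\nabla\chi_a\times F$. By \eqref{eq:N1},
\begin{equation}\label{eq:D}
\|D\|+\|\curl D\|\lesssim M_\eta\,,\qquad E-D=\nabla\fhi+ce_1\quad\text{for }r<a\,.
\end{equation}

\smallskip\emph{Step 2: The voltage of a single wire.}
We define the cellwise constant functions
\[
\tilde v\coloneqq\mean v-\int_{Q_k}Y_0\cdot u\ \in W_0\,,\qquad\lambda\coloneqq c-\del_1\tilde v-\sR\mean I\,.
\]
By \eqref{eq:N2} and \eqref{eq:Y0}, we have $\|\tilde v-\mean v\|_\Gamma\lesssim\eta M$ and $\|\del_1\tilde v\|_\Gamma\lesssim M$. From \eqref{eq:Y0} and \eqref{eq:curl},
\[
c-\del_1\tilde v=\mean{u_1}-\del_1\mean v+\int_{Q_k}Y_0\cdot(\del_1u'-\nabla'u_1)=\mean b+\int_{Q_k}Y_0^\perp\cdot\curl E\,.
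\]
Thus the derivatives of $u$ enter only through $\curl E$. Inserting $b=\sR I-\sL m_h$ and using \eqref{eq:N2}, we obtain
\begin{equation}\label{eq:lambda}
\|\lambda+\hat\sL\mean{m_h}\|_\Gamma\lesssim M_\eta\,.
\end{equation}
On each cell let $\tilde V\coloneqq\fhi+\tilde v$. By \eqref{eq:N2} there is a cellwise constant $s$ with
\begin{equation}\label{eq:Vtilde}
|\tilde V-\mean V|\le s\,,\qquad\|s\|_\Gamma\lesssim M_\eta\,,\qquad N(\nabla\tilde V)\lesssim\eta^{-1/2}M_\eta\,,
\end{equation}
where the gradient is taken cell by cell.

\smallskip\emph{Step 3: The electric field.}
With the end cut-off $\tau\coloneqq\min\{1,x_1/r,(1-x_1)/r\}$ we set
\[
\tilde E\coloneqq E-D-\nabla(\tilde Vw_e)-\lambda w\,e_1+\eta\zeta\tau\mean{m_h}A_h\,.
\]
Each term belongs to $H_0(\curl,\Omega)$. For $\lambda we_1$ this follows from \eqref{eq:curl}, applied to its extension by zero. For $r<a$ we have $w=w_e=1$ and $\zeta=0$, so \eqref{eq:D} gives
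\begin{equation}\label{eq:inwire}
\tilde E=(c-\del_1\tilde v-\lambda)e_1=\sR\mean Ie_1\qquad\text{in }\Sigma_\eta\,.
\end{equation}
In particular, $\tilde E\in X_\eta$.

By \eqref{eq:cutoff}, \eqref{eq:Vtilde} and \eqref{eq:rule}, we have $-\tilde V\nabla w_e\simeq\cE V$. By \eqref{eq:N1}, the fields $w_e\nabla\tilde V$, $\lambda we_1$ and $\eta\zeta\tau\mean{m_h}A_h$ have norms $\lesssim M_\eta$. Hence $\tilde E\simeq E+\cE V$.

We turn to the curl. Omitting the factor $\tau$ changes $\curl\tilde E$ pointwise by at most a multiple of $\eta|\del_1\mean{m_h}|+\eta|\mean{m_h}|r^{-1}\one{\{\tau<1\}}$. For fixed $y$, the set $\{\tau<1\}$ has length at most $2r$ in $x_1$. The squared norm of the change is therefore bounded by a multiple of
\[
\eta^3M^2+\eta^3\sum\nolimits_k\sup\nolimits_{x_1}|\mean{m_h}|^2\lesssim\eta^2M^2\,.
\]
Using \eqref{eq:D}, \eqref{eq:cutoff}, \eqref{eq:lambda}, \eqref{eq:rule} and then \eqref{eq:pot-h}, we find
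\begin{equation}\label{eq:curlE}
\begin{split}
\curl(\tilde E-E)&\simeq\lambda(\nabla w)^\perp+\curl(\eta\zeta\mean{m_h}A_h)\\
&\simeq\eta\mean{m_h}\Big(\hat\sL\frac{y^\perp}{\pi\alpha r^2}+\nabla'\times A_h\Big)\one\circ\simeq\mu\cH m_h\,.
\end{split}
\end{equation}

\smallskip\emph{Step 4: The magnetic field.}
With $\tilde m_e\coloneqq i\omega\tilde V-\mean{g_e}$ we set
\[
\tilde H\coloneqq H+Y[I]^\perp+\nabla(\eta\zeta\mean IP_h)-\eta\zeta\tilde m_eA_e\,.
\]
The field $(1-\one\circ)Y[I]$ has norm $\lesssim\eta^{1/2}M$ and vanishes on $T_\eta$. With \eqref{eq:cutoff} and \eqref{eq:pot-h} we conclude $\tilde H\simeq H+\cH I$.

Let $J\coloneqq\eta\mean I|K_k|^{-1}\one{\Sigma_\eta}e_1$. For $E^*\in C_c^\infty(\Omega,\C^3)$, relations \eqref{eq:curl} and \eqref{eq:Y} give
\[
\int_\Omega Y[I]^\perp\cdot\curl E^*=\int_\Omega Y[I]\cdot(\del_1E^*-\nabla'E_1^*)=\int_\Omega(J-Y[\del_1I])\cdot E^*-\int_\Gamma IE_1^*\,.
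\]
The last term cancels the surface current in \eqref{eq:ampere}. So $\tilde H\in H(\curl,\Omega)$, and
\[
\curl\tilde H=-i\omega\eps E+f_e+J-Y[\sC m_e]-\curl(\eta\zeta\tilde m_eA_e)\,.
\]
By \eqref{eq:Vtilde} we have $\eta\|\nabla\tilde m_e\|_{S_\eta}\lesssim M_\eta$. Lemma~\ref{lem:Y}, \eqref{eq:cutoff}, \eqref{eq:Vtilde}, \eqref{eq:rule} and \eqref{eq:pot-e} now yield
\begin{equation}\label{eq:curlH}
Y[\sC m_e]+\curl(\eta\zeta\tilde m_eA_e)\simeq\eta\mean{m_e}\Big(\hat\sC\frac y{2\pi r^2}+\nabla'\times A_e\Big)\one\circ\simeq\eps\cE m_e\,.
\end{equation}

\smallskip\emph{Step 5: Conclusion.}
Combining \eqref{eq:curlE} and \eqref{eq:curlH} with $\tilde U\simeq U+(\cE V,\cH I)$, we get
\[
\curl\tilde H+i\omega\eps\tilde E-J\simeq f_e+\eps\cE g_e\,,\qquad\curl\tilde E-i\omega\mu\tilde H\simeq f_h+\mu\cH g_h\,.
\]
For $\kappa<\infty$, \eqref{eq:ohm} and \eqref{eq:inwire} show that $J=\sigma_\eta\one{\Sigma_\eta}\tilde E$ holds exactly. For $\kappa=\infty$, all test-functions in $X_\eta$ vanish where $J\ne0$. In both cases we obtain \eqref{eq:weak-eta} with the stated source.
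\end{proof}

\section{Uniform bounds and resonances}\label{sec:bounds}

\subsection{The bound outside the resonance set}

The following lemma shows that the electric field contains no singular part other than a gradient and a corrector.

\begin{lemma}[Decomposition of solutions]\label{lem:dec}
Let $U^\eta$ solve \eqref{eq:weak-eta}, and put $M=\|U^\eta\|+\|f\|$. Then
\[
E^\eta=\nabla\psi+u-\cE v+F\,,\qquad\|\nabla\psi\|+\|u\|_{H^1}+\|v\|_W+\eta^{-1/2}\|F\|\lesssim M\,,
\]
where $\psi\in H_0^1(\Omega)$ vanishes in $\Sigma_\eta$. The constant is uniform for bounded $\omega$ and $\sR$.
\end{lemma}

\begin{proof}
For $\kappa<\infty$, test \eqref{eq:weak-eta} with $(\bar E^\eta,-\bar H^\eta)$ and take the real part. This gives $\sigma_\eta\|E^\eta\|^2_{\Sigma_\eta}\le M^2$. By \eqref{eq:ohm},
\[
\|E^\eta\|_{\Sigma_\eta}\lesssim a\,\eta^{-1/2}M\,,
\]
and this is trivially true for $\kappa=\infty$. Write $E^\eta=u+\nabla\fhi$ as in \eqref{eq:regdec}. By \eqref{eq:Y0} we have $\|u_K\|_\Gamma\lesssim M$, so Poincar\'e's inequality on $K_k$ gives $\|u\|_{\Sigma_\eta}\lesssim a\eta^{-1/2}M$. Consequently,
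\begin{equation}\label{eq:gradphi}
\|\nabla\fhi\|_{\Sigma_\eta}\lesssim a\,\eta^{-1/2}M\,.
\end{equation}
Let $v\coloneqq\fhi_K\in W_0$. Then $\|\del_1v\|_\Gamma^2\le\eta|K_k|^{-1}\|\del_1\fhi\|_{\Sigma_\eta}^2\lesssim M^2$, and hence $\|v\|_W\lesssim M$.

Since $K$ is a Lipschitz domain, there is an extension operator from $K$ to the disk of radius $2$ that is bounded from $L^2$ to $L^2$ and from $H^1$ to $H^1_0$, see \cite[Chapter VI]{Stein}. We apply it, rescaled by $a$, to $(\fhi-v)(x_1,\cdot)$ on each $K_k$ and call the result $\fhi^\flat\in H_0^1(\Omega)$. The extension commutes with $\del_1$. With Poincar\'e's inequality and \eqref{eq:gradphi} we get $\|\nabla\fhi^\flat\|\lesssim a\eta^{-1/2}M$.

The function $\psi\coloneqq\fhi-\fhi^\flat-vw_e$ lies in $H_0^1(\Omega)$ and vanishes in $\Sigma_\eta$. The decomposition holds with $F=\nabla\fhi^\flat+\nabla(vw_e)+\cE v$. The bound for $F$ follows from \eqref{eq:cutoff}, \eqref{eq:weights} and \eqref{eq:N1}, and the bound for $\nabla\psi$ follows from the others.
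\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The limit problem was treated in Proposition~\ref{prop:wp}. Let $U^\eta$ be any solution of \eqref{eq:weak-eta}. With the notation of Lemma~\ref{lem:dec},
\begin{equation}\label{eq:split}
\int_\Omega\eps E^\eta\cdot\bar E^\eta=\int_\Omega\eps E^\eta\cdot\nabla\bar\psi+\int_\Omega E^\eta\cdot\eps(\bar u-\cE\bar v)+O(\eta^{1/2}M^2)\,.
\end{equation}
Testing \eqref{eq:weak-eta} with $(\nabla\bar\psi,0)$ shows that the first integral on the right is $O(\|f\|M)$.

For the second integral, we solve \eqref{eq:weak-limit} with the data $f^*=(\eps\bar u,0)$ and $g^*=(-\bar v,0)$. They satisfy $\|f^*\|_{L^6}+\|g^*\|_W\lesssim M$. By Proposition~\ref{prop:wp}, Lemma~\ref{lem:reg}\,(a) and Proposition~\ref{prop:approx}, there is $\tilde U^*$ with $\|\tilde U^*\|\lesssim M$ that solves the $\eta$-problem with the source $(\eps(\bar u-\cE\bar v),0)+\fres$, where $\|\fres\|\lesssim\eta^{1/2}M$. The symmetry of $\cB_\eta$ gives
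\[
\int_\Omega E^\eta\cdot\eps(\bar u-\cE\bar v)=\int_\Omega f\cdot\tilde U^*-\int_\Omega\fres\cdot U^\eta\,.
\]
Hence \eqref{eq:split} yields $\|E^\eta\|^2\lesssim\|f\|M+\eta^{1/2}M^2$.

Testing with $(\bar E^\eta,\bar H^\eta)$ and taking the imaginary part gives $\|H^\eta\|^2\lesssim\|E^\eta\|^2+\|f\|M$. Altogether, $M^2\lesssim\|f\|M+\eta^{1/2}M^2$. For small $\eta$ we absorb the last term and obtain \eqref{eq:bound}. This implies uniqueness, and existence follows from the Fredholm alternative.
\end{proof}

Here and in Section~\ref{sec:errors}, the parameters $(\omega,\kappa)$ enter the constants only through bounds for $\omega^{\pm1}$, $\sR$, $\mathcal T^{-1}$ and the constant of Proposition~\ref{prop:wp}. This gives the uniformity claimed in Theorem~\ref{thm:main}.

\subsection{Failure of the bound on the resonance set}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(ii)]
\emph{Step 1: Effective eigenfrequencies.}
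Let $\bU\ne0$ be an eigenfunction. Then $U\ne0$, since otherwise \eqref{eq:ampere} and \eqref{eq:tel2} give $I=V=0$. By Lemma~\ref{lem:reg}\,(a) and Proposition~\ref{prop:approx}, there is a solution $\tilde U$ of the $\eta$-problem that equals $U$ outside $S_\eta$ and whose source $\fres$ has norm $O(\eta^{1/2})$. Thus $c_\eta\to\infty$.

Choose $f\in C_c^\infty(\Omega\setminus\Gamma,\C^6)$ with $\int_\Omega f\cdot U=1$. For small $\eta$, every solution $U^\eta$ with this source satisfies
\[
1=\int_\Omega f\cdot\tilde U=\cB_\eta(U^\eta,\tilde U)=\int_\Omega\fres\cdot U^\eta=O(\eta^{1/2})\,\|U^\eta\|\,.
\]
A suitable multiple of $f$ has the required property.

\smallskip\emph{Step 2: Wire frequencies.}
Let $\kappa=\infty$ and $\omega=\omega_n(x_2^0)$. Let $v(\cdot,x_2)$ be the $n$-th eigenfunction of \eqref{eq:SL}, normalized by $\sL^{-1}\del_1v=1$ at $x_1=0$. Then $v$ and $\del_1v$ are continuous on $\overline\Gamma$. For an interval $\mathcal I\subset[0,1]$ of length $h$ that contains $x_2^0$, we set
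\[
E=0\,,\quad V=h^{-1/2}\one{\mathcal I}(x_2)\,v\,,\quad I=\frac{\del_1V}{i\omega\sL}\,,\quad g_e=\frac{\omega_n(x_2)^2-\omega^2}{i\omega}V\,,\quad g_h=0\,.
\]
These functions satisfy \eqref{eq:tel-g}, and $g_e\in W$. As $h\to0$, the norm $\|V\|_\Gamma$ stays bounded away from zero, while $\|g_e\|_\Gamma\to0$.

Let $\psi(x_1,\cdot)\in H_0^1((0,1)\times(-d,d))$ solve $(\del_2^2+\del_3^2)\psi=I(x_1,\cdot)\,\delta_{\{x_3=0\}}$. The norms of $I(x_1,\cdot)$ and $\del_1I(x_1,\cdot)$ in $L^{3/2}(0,1)$ are $O(h^{1/6})$. Since planar $H^1$-functions have traces in $L^3$, we get $\|\nabla'\psi\|_G+\|\del_1\nabla'\psi\|_G=O(h^{1/6})$. Put $H=\chi(4|x_3|/d)(\nabla'\psi)^\perp$. Then both $H$ and $\curl H-Ie_1\delta_\Gamma$ are $O(h^{1/6})$ in $L^2(\Omega)$. By the density statement of Lemma~\ref{lem:X}, the quadruple $(0,H,V,I)$ solves \eqref{eq:weak-limit} with $\|f\|=O(h^{1/6})$.

For fixed $h$, Proposition~\ref{prop:approx} with $\cN=0$ and \eqref{eq:cell-energy} give
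\[
\liminf_{\eta\to0}c_\eta\gtrsim\frac{\|V\|_\Gamma}{\|f\|+\|g_e\|_\Gamma}\,,
\]
with a constant that does not depend on $h$. It remains to let $h\to0$.
\end{proof}

\subsection{Bounded sequences at arbitrary frequencies}

\begin{proposition}[Weak limits]\label{prop:weak}
Let $\omega>0$, $\kappa\in(0,\infty]$ and $f\in L^2(\Omega,\C^6)$. If solutions $U^\eta$ converge weakly in $L^2$ to $(E,H)$ along a sequence $\eta\to0$, then there are $V$ and $I$ such that $(E,H,V,I)\in\bX$ solves \eqref{eq:limit}.
\end{proposition}

\begin{proof}
Weak convergence gives $E\in H_0(\curl,\Omega)$ and $\curl E=i\omega\mu H+f_h$. Since $\cE$ and $\cH$ are uniformly bounded, there are a subsequence and $V,I\in L^2(\Gamma)$ such that $\int_\Omega\eps E^\eta\cdot\cE s\to\int_\Gamma\sC Vs$ and $\int_\Omega\mu H^\eta\cdot\cH s\to\int_\Gamma\sL Is$ for all $s\in L^2(\Gamma)$.

Let $\bU^*$ solve \eqref{eq:weak-limit} with data $f^*\in L^2$ and $g^*\in W^2$, and let $E^*$ be smooth. We test \eqref{eq:weak-eta} with the field $\tilde U^*$ of Proposition~\ref{prop:approx}, use the symmetry of $\cB_\eta$, and pass to the limit:
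\begin{equation}\label{eq:veryweak}
\int_\Omega f\cdot U^*=\int_\Omega f^*\cdot U+\int_\Gamma(\sC Vg_e^*+\sL Ig_h^*)\,.
\end{equation}
First take $\bU^*=(0,-\one{G_+}\vth e_2,0,\vth|_\Gamma)$ with $\vth$ as in \eqref{eq:b}. Its data are $f^*=\one{G_+}(-\curl(\vth e_2),i\omega\mu\vth e_2)$, $\sC g_e^*=-\del_1\vth$ and $\sL g_h^*=\sZ\vth$. Then \eqref{eq:veryweak} is \eqref{eq:b} with $b=\sZ I$, so $(E,V)\in X$ and \eqref{eq:tel1} holds.

Next take $\bU^*=(E^*,0,V^*,0)$ with smooth compactly supported entries. Its data are $f^*=(i\omega\eps E^*,\curl E^*)$, $g_e^*=i\omega V^*$ and $\sL g_h^*=-b^*$. Now \eqref{eq:veryweak} is \eqref{eq:weak-limit} with $g=0$ for this test-function. Lemma~\ref{lem:X} extends it to all $(E^*,V^*)\in X$.
\end{proof}

\section{Error estimates}\label{sec:errors}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $f\in L^p(G)$; we may assume $p\le p_0$. We apply Proposition~\ref{prop:approx} with $g=0$ and bound $\cN$ by Lemma~\ref{lem:reg}\,(a). The difference $U^\eta-\tilde U$ solves the $\eta$-problem with the source $-\fres$, so \eqref{eq:bound} gives \eqref{eq:rate-L2}.

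The linear maps $f\mapsto U^\eta-U-(\cE V,\cH I)$ are uniformly bounded on $L^2$ and tend to zero on a dense subspace, hence everywhere. The weak convergence and \eqref{eq:energy} now follow from Lemma~\ref{lem:shape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Let $\|f\|=1$. Lemma~\ref{lem:reg}\,(b) with $t=d$ gives $\cN\lesssim\eta^{1/2}$. By \eqref{eq:negl}, the residual of $\tilde U$ satisfies
\[
\|\fres\|\lesssim\eta^{1/2}\,,\qquad\|\fres\|_{T_\eta}\lesssim\eta\,.
\]
Let $f^*$ be supported in $\{|x_3|\ge t\}$ with $\|f^*\|=1$, and let $U^{*\eta}$ and $\bU^*$ be the corresponding solutions. Lemma~\ref{lem:reg}\,(b) gives $N(U^*)+N(\curl E^*)\lesssim(\eta/t)^{1/2}\le1$. As in the previous proof, $U^{*\eta}-U^*-(\cE V^*,\cH I^*)$ is $O(\eta^{1/2})$ in $L^2$, uniformly in $t$. By \eqref{eq:weights}, the correctors are $O(\eta^{1/2})$ in $L^2(S_\eta\setminus T_\eta)$. Therefore
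\[
\|U^{*\eta}\|_{S_\eta\setminus T_\eta}\lesssim(\eta/t)^{1/2}\,,\qquad\|U^{*\eta}\|_{T_\eta}\lesssim1\,.
\]
Since $\tilde U=U$ on the support of $f^*$, the symmetry of $\cB_\eta$ yields
\[
\Big|\int_\Omega f^*\cdot(U^\eta-U)\Big|=\Big|\int_{S_\eta}\fres\cdot U^{*\eta}\Big|\lesssim\eta^{1/2}(\eta/t)^{1/2}+\eta\,.
\]
This proves \eqref{eq:rate-far}.

Let $1<q<2$. By \eqref{eq:rate-far} and H\"older's inequality, the $L^q$-norm of $U^\eta-U$ on $\{t<|x_3|<2t\}$ is $O(\eta\,t^{1/q-1})$, and on $\{|x_3|>d\}$ it is $O(\eta)$. The sum over dyadic $t\ge2\eta$ is $O(\eta^{1/q})$ because $q>1$. On $\{|x_3|<2\eta\}$, estimate \eqref{eq:rate-L2} shows that $U^\eta-U-(\cE V,\cH I)$ is $O(\eta^{1/q})$ in $L^q$. Finally, because $q<2$,
\[
\|\cE V\|^q_{L^q}\lesssim\sum_k\int_0^1|\mean V|^q\,dx_1\ \eta^q\int_0^\eta r^{1-q}\,dr\lesssim\eta\|V\|_\Gamma^q\,,
\]
and likewise for $\cH I$. This proves \eqref{eq:rate-Lq}.
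\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:sharp}\,(iii)]
We are in the setting of Corollary~\ref{cor:box} with $d=1/4$. Let $h''=(\pi^2-k_0^2)h$ with $h(0)=0$ and $h'(0)=1$, and set
\[
E=\sin(\pi x_2)\,h(x_3)\,\chi(4|x_3|)\,e_1\,,\quad H=(i\omega\mu)^{-1}\curl E\,,\quad f=(\curl H+i\omega\eps E,\,0)\,.
\]
Then $f=0$ in $G$, and $(E,H,0,0)$ is the effective solution.

The pair $\tilde U=((1-w)E,H)$ solves the $\eta$-problem with the source $f+(-i\omega\eps wE,(\nabla(wE_1))^\perp)$. On the support of $w$ we have $E_1=\frac\eta2\mean{\sin\pi x_2}+O(r+\eta^2)$. By \eqref{eq:cutoff}, \eqref{eq:weights} and \eqref{eq:N1}, this source equals
\[
f-\eta\,(0,\mu\cH g_h)+O(\eta^{3/2})\quad\text{in }L^2\,,\qquad g_h\coloneqq\frac{\sin(\pi x_2)}{\alpha\mu}\,.
\]
Let $\bU^1$ solve \eqref{eq:weak-limit} with no volume source and $g=(0,g_h)$. Lemma~\ref{lem:reg}\,(a), Proposition~\ref{prop:approx} and \eqref{eq:bound} give
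\[
\|\eta^{-1}(U^\eta-U)-U^1\|_{\Omega\setminus S_\eta}=O(\eta^{1/2})\,.
\]
If $U^1$ were zero, then \eqref{eq:ampere} and \eqref{eq:tel-g} would give $I^1=V^1=0$ and $g_h=0$. So $U^1\ne0$. As $U^1$ is real analytic on either side of $\Gamma$, it does not vanish identically on $\{|x_3|>t\}$ for any $t<1$.
\end{proof}

\appendix

\section{Regularity of effective solutions}\label{app:reg}

We prove Lemma~\ref{lem:reg} with two known estimates on the box $G$.

\smallskip
(F) If $F,\curl F,\div(\eps F)\in L^2(G)$ and $F\times\nu=0$ on $\del G$, then $\|F\|_{H^1(G)}$ is bounded by a multiple of these three $L^2$-norms. The same holds with $\div(\mu F)$ and the boundary condition $\mu F\cdot\nu=0$. This uses the convexity of $G$ and the Lipschitz continuity of the coefficients, see \cite{FP,Sar}.

(M) There is $p_0>2$ such that the following holds for $2\le p\le p_0$. If $\psi\in H_0^1(G)$ satisfies $\int_G\eps\nabla\psi\cdot\nabla\psi^*=\int_GF\cdot\nabla\psi^*$ for all $\psi^*\in H_0^1(G)$, then $\|\nabla\psi\|_{L^p}\lesssim\|F\|_{L^p}$. The same holds with $\mu$ and $H^1(G)$, see \cite{Gr,Me}. We may assume $p_0\le18/7$.

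\begin{proof}[Proof of Lemma~\ref{lem:reg}]
\emph{Step 1: Fields of surface charges and currents.}
Let $X_0$ be the space of divergence-free fields in $H_0(\curl,G)$. On the box, $\|A\|_{H^1}\lesssim\|\curl A\|_G$ for $A\in X_0$. Every field in $H_0(\curl,G)$ is the orthogonal sum of an element of $X_0$ and a gradient. Hence, for $F\in L^2(G)$,
\begin{equation}\label{eq:curl-dual}
\|\curl F\|_G\le\sup\Big\{\Big|\int_GF\cdot\curl A\Big|\ :\ A\in X_0,\ \|A\|_G\le1\Big\}\,.
\end{equation}
For functions $\varrho$ and $I$ on $\Gamma$ we define $\mathcal S_e\varrho\in\nabla H_0^1(G)$ and $\mathcal S_hI\in\mu^{-1}\curl X_0$ by
\[
\int_G\eps\,\mathcal S_e\varrho\cdot\nabla\psi=-\int_\Gamma\varrho\,\psi\,,\qquad\int_G\mathcal S_hI\cdot\curl A=\int_\Gamma IA_1
\]
for all $\psi\in H_0^1(G)$ and $A\in X_0$. By the Lax--Milgram lemma, both operators are bounded from $H^{-1/4}(\Gamma)$ to $L^2(G)$. Moreover, $\mu\mathcal S_hI$ is divergence-free with vanishing normal trace.

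Now let $\varrho$ and $I$ belong to $H^{1/2}_{00}(\Gamma)$, the trace space of $H_0^1(G)$, and denote their extensions by the same letters. Set
\[
F_e=\one{G_+}\frac\varrho{\eps_{33}}\,e_3\,,\qquad F_h=-\one{G_+}I\,\Big(e_2-\frac{\mu_{23}}{\mu_{33}}e_3\Big)\,.
\]
Both fields vanish on $\del G$. The distributions $\curl F_e$, $\div(\eps F_e)-\varrho\delta_\Gamma$, $\curl F_h-Ie_1\delta_\Gamma$ and $\div(\mu F_h)$ belong to $L^2(G)$. By (F) and \eqref{eq:curl-dual}, the differences $\mathcal S_e\varrho-F_e$ and $\mathcal S_hI-F_h$ lie in $H^1(G)$. So both operators are bounded from $H_{00}^{1/2}(\Gamma)$ to $H^1(G_+)$. Interpolation in the scale of the Dirichlet Laplacian on $\Gamma$, see \cite{LM}, shows that they are bounded as maps
\begin{equation}\label{eq:interp}
L^2(\Gamma)\to H^{1/3}(G_+)\subset L^{18/7}(G_+)\,,\qquad H^{1/4}(\Gamma)\to H^{2/3}(G_+)\,.
\end{equation}

\smallskip\emph{Step 2: Splitting of the solution.}
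Put $\varrho=\sC(V-g_e/(i\omega))$. The test-functions $(\nabla\psi,0,\psi|_\Gamma,0)$ in \eqref{eq:weak-limit} give $\div(\eps E-f_e/(i\omega))=\varrho\,\delta_\Gamma$. The field $\mu H+f_h/(i\omega)=(i\omega)^{-1}\curl E$ is divergence-free with vanishing normal trace.

For $0<t\le d$ let $\chi^t=\chi(2|x_3|/t)$. Let $\psi_e$ solve the Dirichlet problem in (M) with $F=\chi^tf_e/(i\omega)$, and let $\psi_h$ solve the Neumann problem with $F=-\chi^tf_h/(i\omega)$. We define $U^\flat=(E^\flat,H^\flat)$ by
\begin{equation}\label{eq:splitting}
\chi^tE=\mathcal S_e\varrho+\nabla\psi_e+E^\flat\,,\qquad\chi^tH=\mathcal S_hI+\nabla\psi_h+H^\flat\,.
\end{equation}
Then $\|U^\flat\|_G\lesssim M$, and $E^\flat$ and $H^\flat$ satisfy the boundary conditions in (F). We have $\curl E^\flat=\curl(\chi^tE)$ and
\[
\div(\eps E^\flat)=\nabla\chi^t\cdot\Big(\eps E-\frac{f_e}{i\omega}\Big)\,,\qquad\div(\mu H^\flat)=\nabla\chi^t\cdot\Big(\mu H+\frac{f_h}{i\omega}\Big)\,.
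\]
For $A\in X_0$, the pair $(\chi^tA,0)$ lies in $X$ with $b=A_1|_\Gamma$. Using it in \eqref{eq:weak-limit} gives
\[
\int_GH^\flat\cdot\curl A=\int_G\big(\chi^t(f_e-i\omega\eps E)+\nabla\chi^t\times H\big)\cdot A\,.
\]
Thus \eqref{eq:curl-dual} and (F) yield $\|U^\flat\|_{H^1(G)}\lesssim M/t$.

\smallskip\emph{Step 3: Proof of (a).}
Take $t=d$. By \eqref{eq:interp}, (M) and $H^1\subset L^6$, all terms in \eqref{eq:splitting} are bounded in $L^p(G_+)$ by a multiple of $M+\|f\|_{L^p(G)}$. The claim follows from \eqref{eq:N3} and $\curl E=i\omega\mu H+f_h$.

\smallskip\emph{Step 4: Proof of (b).}
Now $\chi^tf=0$, so $\nabla\psi_e=\nabla\psi_h=0$, and $\chi^t=1$ on $S_\eta$. The traces of $u$ and $\fhi$ in \eqref{eq:ode} are bounded in $H^{1/4}(\Gamma)$. Multiplication by the Lipschitz family $\mathcal T(x_2)^{-1}$ preserves $H^{1/4}$-regularity in $x_2$. Hence $v$ and $I=\sZ^{-1}(u_1-\del_1v)$ are bounded in $H^{1/4}$ with respect to $x_2$, with values in $L^2(0,1)$. They are also bounded in $W$. Therefore
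\[
\|\varrho\|_{H^{1/4}(\Gamma)}+\|I\|_{H^{1/4}(\Gamma)}\lesssim M\,.
\]
By \eqref{eq:interp} and \eqref{eq:N3}, we get $N(\mathcal S_e\varrho)+N(\mathcal S_hI)\lesssim\eta^{1/2}M$. For the remaining term, \eqref{eq:N3} and the multiplicative trace inequality give
\[
N(U^\flat)\lesssim\big(\eta\|U^\flat\|_G\|U^\flat\|_{H^1}\big)^{1/2}+\eta\|U^\flat\|_{H^1}\lesssim(\eta/t)^{1/2}M\,.
\]
Since $\curl E=i\omega\mu H$ on $S_\eta$, this proves (b).
\end{proof}

\section{The resonance set for constant coefficients}\label{app:box}

We prove Corollary~\ref{cor:box}. Since $\sL\sC=\eps_0\mu$, the set $\Lw$ is given by $k_0=n\pi$, $n\ge1$. We show that the listed frequencies are exactly the effective eigenfrequencies for $\kappa=\infty$, and we identify those in $\Ld$. The last two assertions of the corollary then follow from Theorems~\ref{thm:main}\,(i) and \ref{thm:sharp}.

\smallskip\emph{The list is complete.}
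The system decouples under the usual sine and cosine expansions in $(x_1,x_2)$. It therefore suffices to consider a single non-trivial mode, with $E_1=h(x_3)\cos(n\pi x_1)\sin(m\pi x_2)$ and with $E_2$, $E_3$, $V$ proportional to $\sin(n\pi x_1)$. Away from $\Gamma$ we have $\Delta E_1+k_0^2E_1=0$. From $\eps_0\llbracket E_3\rrbracket_\Gamma=\sC V$, $\llbracket H_2\rrbracket_\Gamma=-I$ and $\del_3E_1-\del_1E_3=i\omega\mu H_2$ we get
\[
\llbracket\del_3E_1\rrbracket_\Gamma=\frac2\alpha(\del_1V-i\omega\sL I)=\frac2\alpha E_1|_\Gamma\,.
\]

If $E_1\ne0$, then $m\ge1$, and $h$ is a Dirichlet eigenfunction of $-\del_3^2+\frac2\alpha\delta_0$ on $(-1,1)$ with eigenvalue $\tau^2=k_0^2-\pi^2(n^2+m^2)>0$. The odd eigenfunctions have $\tau=l\pi$, $l\ge1$, and $h(0)=0$. The even ones are $\sin(\tau(1-|x_3|))$ with $\tan\tau=-\alpha\tau$, and they have $h(0)\ne0$.

If $E_1=0$, then $n\ge1$, and \eqref{eq:tel1}--\eqref{eq:tel2} give $\del_1^2V+k_0^2V=0$. Either $k_0=n\pi$, or $V=I=0$. In the latter case, $(E,H)$ is a transverse electric mode of the box without wires, and $k_0^2=\pi^2(n^2+m^2+l^2/4)$ with $(m,l)\ne(0,0)$.

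\smallskip\emph{All listed frequencies occur.}
The transverse electric modes solve \eqref{eq:limit} with $V=I=0$. For an eigenfunction $h$ as above, let $\psi=\sin(m\pi x_2)h(x_3)$. Then
\begin{gather*}
E=(k_0^2-n^2\pi^2)\cos(n\pi x_1)\,\psi\,e_1-n\pi\sin(n\pi x_1)\nabla'\psi\,,\qquad H=i\omega\eps_0\cos(n\pi x_1)(\nabla'\psi)^\perp\,,\\
V=-n\pi\sin(n\pi x_1)\,\psi|_\Gamma\,,\qquad I=i\omega\sC\cos(n\pi x_1)\,\psi|_\Gamma
\end{gather*}
is a non-trivial solution. For $k_0=n\pi$, let $\psi=\sin(\pi x_2)\sinh(\pi(1-|x_3|))$ and take
\[
E=\sin(n\pi x_1)\nabla'\psi\,,\quad H=\frac{\curl E}{i\omega\mu}\,,\quad V=\frac\alpha2\llbracket E_3\rrbracket_\Gamma\,,\quad I=-\llbracket H_2\rrbracket_\Gamma\,.
\]

The modes with $V=I=0$ and $E_1|_\Gamma=0$ are spanned by the transverse electric modes and those with odd $h$. For $n\ge1$, the frequencies of the latter already occur among the former. This gives the stated description of $\Ld$.

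\end{document}
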